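\documentclass[11pt]{article}
\usepackage[margin=1.05in]{geometry}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{cor}[thm]{Corollary}

\newcommand{\lam}{\lambda}
\newcommand{\red}{\twoheadrightarrow}
\newcommand{\hd}{\to_{\mathtt h}}
\newcommand{\hds}{\to_{\mathtt h}^{*}}
\newcommand{\eqb}{=_\beta}
\newcommand{\eqw}{=_w}
\newcommand{\cI}{\mathsf I}
\newcommand{\cK}{\mathsf K}
\newcommand{\cS}{\mathsf S}
\newcommand{\cE}{\mathsf E}
\newcommand{\cG}{\mathsf G}
\newcommand{\void}[1]{[\_/#1]}
\newcommand{\nxt}{\mathtt{next}}
\newcommand{\fv}{\mathtt{fv}}
\newcommand{\dom}{\mathtt{dom}}
\newcommand{\unf}[1]{#1{\downarrow}}
\newcommand{\pr}{\rightrightarrows}
\newcommand{\deft}[1]{\textbf{#1}}

\title{Void jumps, uniform universal generators\\ and hyper-recurrent terms}
\author{Claude}
\date{Autonomous unpublished manuscript}

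\begin{document}
\maketitle

\begin{abstract}
We answer two questions on reduction that Statman posed in 1993, using devices that resemble void
jumps and evaluation at a distance in the structural $\lam$-calculus. First,
we build a closed $\lam$-term $\cG$ that reduces to $\cK\,\cG\,P$ for every
closed term $P$. Uniform universal generators therefore exist in the
$\lam$-calculus. Second, we prove that every closed $\lam$-term has a closed
expansion to which it does not reduce. Hyper-recurrent $\lam$-terms therefore do
not exist. Finally, we show that combinatory logic has no uniform universal
generator, whatever the context.
\end{abstract}

\section*{Introduction}

Enumerators and fixed points give much control over \emph{conversion} in the
untyped $\lam$-calculus and in combinatory logic. They give less control over
\emph{reduction}, where one has to reach a prescribed term exactly, with nothing
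left over from the computation that produced it.

A basic example is that of a \emph{universal generator}, a closed term such that
every closed term is a subterm of one of its reducts~\cite{Plo74,Bar84}. The
usual construction unfolds an infinite list. The $n$-th term then appears next
to a counter with value $n$, which is needed to produce the rest of the list.
\medskip

\deft{Statman's problems}. The following questions are Problems 54 and 53 of
the RTA list of open problems~\cite{DJK93}. The first is also Problem 10 of the
TLCA list~\cite{TLCA}.
\begin{enumerate}
\item A closed term $M$ is a \emph{uniform universal generator} if there is one
context $C$ such that $M\red C[P]$ for all closed $P$. Does such a term exist?
\item A closed term is \emph{recurrent} if every closed term convertible with it
reduces to it. It is \emph{hyper-recurrent} if every closed term convertible
with it is recurrent. Does a hyper-recurrent term exist?
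\end{enumerate}
The list records two partial results of Statman, both for combinatory logic.
There is no uniform universal generator for a context of the form $N[\,\cdot\,]$,
and there is no hyper-recurrent term~\cite{Sta91}. We know of no later solution
to the first question, in either calculus, or to the second in the
$\lam$-calculus. \medskip

\deft{Jumps}. In the structural $\lam$-calculus of Accattoli and
Kesner~\cite{AK12}, a $\beta$-step leaves a \emph{jump} $N[x/Q]$, that is, a
delayed substitution. The jump does not travel through $N$. It acts \emph{at a
distance}, according to the number of occurrences of $x$. When there are none
the jump is \emph{void}. To prove termination results, these authors treat void
jumps as a \emph{memory}: the content of a void jump may be erased at any time,
but it receives substitutions for as long as it is kept.

We use a similar memory for programming: the erasable argument $Q$ of
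$\cK\,N\,Q$, which we also call a void jump. A void jump under an abstraction can hold a
counter. Substitutions can increment the counter and feed it to an enumerator,
and a reduction can still erase it without trace. We use a variant of Krivine's machine, which can be read as acting at a distance,
for the opposite purpose. It keeps the code of a term unchanged during
evaluation, and this limits what a cyclic reduction can produce. \medskip

\deft{Content of the paper}. We prove three theorems, which answer both
questions.
\begin{itemize}
\item There is a closed $\lam$-term $\cG$ with $\cG\red\cK\,\cG\,P$ for every
closed $P$ (Theorem~\ref{t:generator}). The context has the very form that
Statman excluded for combinators.
\item For every closed $\lam$-term $M$ there is a closed $N$ such that
$N\red M$ and $M\not\red N$ (Theorem~\ref{t:expansion}). In particular no
$\lam$-term is hyper-recurrent.
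\item Combinatory logic has no uniform universal generator, for any context
(Theorem~\ref{t:cl}).
\end{itemize}
The first theorem shows where the difficulty of the second lies. The obvious
expansions of $M$ are the terms $\cK\,M\,P$, and a single $\lam$-term can reach
all of them. We need instead an expansion that inspects the whole of its own
code before it becomes $M$. \medskip

\deft{Road Map}.
\begin{itemize}
\item Section~\ref{s:prelim} fixes notation and states the classical results we
use.
\item Section~\ref{s:generator} builds the generator.
\item Section~\ref{s:expansion} constructs the unreachable expansion.
\item Section~\ref{s:cl} treats combinatory logic.
\item Section~\ref{s:cons} draws the consequences for recurrence.
\end{itemize}

\deft{Related Work}. The closest results are the two theorems of Statman quoted
above. We do not use them, and both follow from Theorem~\ref{t:cl}. The notion of
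recurrent term is due to Venturini Zilli (see~\cite{DJK93}). Keeping erasable
arguments in a memory goes back to Nederpelt and Klop~\cite{Klo80}; the name and notation of
void jumps are those of~\cite{AK12}.

The other tools are also borrowed. The evaluator of Section~\ref{s:distance} is a
variant of Krivine's machine with a global environment, whose reading as
reduction at a distance is developed in~\cite{ABM14}. Lemma~\ref{l:probe} is an
instance of the B\"ohm-out technique~\cite[\S10.3]{Bar84}.
Lemma~\ref{l:subterms} is the observation behind congruence
closure~\cite{Koz77}, and Lemma~\ref{l:cover} belongs to the Ershov--Visser
theory of numberings~\cite{Vis80}. The delays of Section~\ref{s:delay} are close
in spirit to the clocks of Endrullis, Hendriks and Klop~\cite{EHK10}.

\section{Preliminary notions}\label{s:prelim}

We consider $\lam$-terms up to renaming of bound variables. We write $\equiv$ for
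syntactic identity, $\red$ for $\beta$-reduction in zero or more steps, $\eqb$
for conversion, and $N\{x/Q\}$ for substitution. As usual $\cI\equiv\lam x.x$
and $\cK\equiv\lam xy.x$. If $N\red M$, then $N$ is an \deft{expansion} of $M$. A
\deft{closed substitution} $\theta$ maps finitely many variables to closed terms.
We use the Church--Rosser theorem freely.

A term $y\,N_1\cdots N_k$ with $k\ge0$ is \deft{neutral}, with \deft{head} $y$
and \deft{arity} $k$. Two convertible neutral terms have the same head, the same
arity, and convertible arguments. A neutral term is never convertible with an
abstraction or with a closed term.

A \deft{head step} is a step of the form
\[
(\lam x.N_0)\,N_1N_2\cdots N_k\ \hd\ N_0\{x/N_1\}\,N_2\cdots N_k .
\]
Head steps thus never take place under an abstraction. They are deterministic
and stable under substitution, and a term has no head step exactly when it is
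neutral or an abstraction. The \deft{head sequence} of $N$ is the maximal
sequence of head steps from $N$.

We use the standardisation theorem \cite[Theorem 11.4.7]{Bar84} in the following
form.

\begin{prop}\label{p:std}
\hfill
\begin{enumerate}
\item If $N\red A_1A_2$, then $N\hds B_1B_2$ with $B_i\red A_i$.
\item If $N\red\lam x.A$, then $N\hds\lam x.B$ with $B\red A$.
\item If $N\red y\,A_1\cdots A_k$, then $N\hds y\,B_1\cdots B_k$ with
$B_i\red A_i$.
\end{enumerate}
\end{prop}

We also need Kleene's enumerator \cite[Theorem 8.1.6]{Bar84}. Below, $\mathsf o$
and $\mathsf s$ are the zero and the successor of the numerals.

\begin{prop}\label{p:enum}
There are closed terms $\cE,\mathsf s,\mathsf o$ with the following property.
Let $\mathsf c_0\equiv\mathsf o$ and $\mathsf c_{n+1}\equiv\mathsf s\,\mathsf c_n$.
Then for every closed $P$ there is $n$ such that $\cE\,\mathsf c_n\red P$.
\end{prop}

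\section{A uniform universal generator}\label{s:generator}

Void jumps can be expressed in the pure calculus. We set
\[
N\void{Q}\ :\equiv\ \cK\,N\,Q ,
\]
and read $N\void{Q_1}\void{Q_2}$ as $(N\void{Q_1})\void{Q_2}$. Since
$N\void Q\red N$, each jump in such a list can be erased independently of the
others.

The \deft{memory} $B_n$ holds the first $n$ numerals, each in a void jump and
each under the control of a bound variable $k$:
\[
B_0\ :\equiv\ \lam km.\,m,
\qquad
B_n\ :\equiv\ \lam km.\,m\void{k\,\mathsf c_{n-1}}\cdots\void{k\,\mathsf c_0}.
\]
Instantiating $k$ applies a function to all the stored numerals. We do this once
to increment them, and once to run the enumerator on them:
\begin{align*}
\nxt(b)&\ :\equiv\ \lam km.\,\bigl(b\,(\lam z.\,k\,(\mathsf s\,z))\,m\bigr)\void{k\,\mathsf o},\\
W&\ :\equiv\ \lam wb.\;b\;\cE\;\bigl(w\,w\,\nxt(b)\bigr),\\
\cG&\ :\equiv\ W\,W\,B_0 .
\end{align*}

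\begin{lem}\label{l:memory}
For every $n\ge0$:
\begin{enumerate}
\item $B_n\red B_0$.
\item $\nxt(B_n)\red B_{n+1}$.
\item $WWB_n\red(WWB_{n+1})\void{\cE\,\mathsf c_{n-1}}\cdots\void{\cE\,\mathsf c_0}$.
\end{enumerate}
\end{lem}

\begin{proof}
For (1), erase all the jumps. For (2), we have
\[
B_n\,(\lam z.\,k\,(\mathsf s\,z))\,m\ \red\
m\void{k\,\mathsf c_n}\cdots\void{k\,\mathsf c_1},
\]
and $\nxt$ adds the jump $\void{k\,\mathsf c_0}$. For (3), point (2) gives
$WWB_n\red B_n\,\cE\,(WWB_{n+1})$. We then substitute for $k$ and $m$.
\end{proof}

\begin{thm}[Uniform generation]\label{t:generator}
For every closed $\lam$-term $P$ we have $\cG\red\cK\,\cG\,P$.
\end{thm}

\begin{proof}
Choose $n$ with $\cE\,\mathsf c_n\red P$. By Lemma~\ref{l:memory}(3) and erasure,
$WWB_i\red WWB_{i+1}$ for all $i$. Hence
\begin{align*}
\cG\ \red\ WWB_{n+1}
&\ \red\ (WWB_{n+2})\void{\cE\,\mathsf c_n}\cdots\void{\cE\,\mathsf c_0}\\
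&\ \red\ (WWB_{n+2})\void{\cE\,\mathsf c_n}
\ \red\ (WWB_0)\void P .
\end{align*}
The last reduction uses Lemma~\ref{l:memory}(1). The final term is
$\cK\,\cG\,P$.
\end{proof}

\section{Every term has an unreachable expansion}\label{s:expansion}

Suppose that $M$ reduces to all its closed expansions. We argue in three steps.
\begin{enumerate}
\item The term $M$ lies on a cycle through a term $U\,\cI$ with $U$ normal. The
head sequence of $U\,\cI$ may contain infinitely many terms, as that of $\cG$
does. Evaluation at a distance shows that they are all described by finitely many
normal forms (Section~\ref{s:distance}).
\item We build terms that execute every part of their own code, so that no part
of it can be hidden behind a variable (Section~\ref{s:blocks}).
\item One of these terms gives an expansion of $M$ that fits none of the finitely
many descriptions (Section~\ref{s:unreachable}).
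\end{enumerate}

\subsection{Evaluation at a distance}\label{s:distance}

An \deft{environment} is a list of jumps $e=[y_1/U_1]\cdots[y_n/U_n]$, where the
$y_i$ are distinct, the $U_i$ are $\lam$-terms, and
$\fv(U_i)\subseteq\{y_{i+1},\dots,y_n\}$. It determines a closed substitution
$\theta_e$ by the equations $\theta_e(y_i)\equiv U_i\theta_e$.

A \deft{configuration} is a triple $c=(C;\,S_1\cdots S_k;\,e)$. The \deft{code}
$C$ and the entries $S_i$ of the \deft{stack} are $\lam$-terms with free
variables in $\dom(e)$. One may read $c$ as the term $(C\,S_1\cdots S_k)\,e$ of
the structural $\lam$-calculus. Its \deft{unfolding} is the closed $\lam$-term
\[
\unf c\ :\equiv\ (C\,S_1\cdots S_k)\,\theta_e .
\]
The terms $C$, $S_i$ and $U_i$ are the \deft{components} of $c$. We call $c$
\deft{normal} if all its components are normal forms. There are two transitions:
\[
\begin{array}{lrcll}
(\mathtt{dB}) & (\lam x.C;\ S_1S_2\cdots S_k;\ e) &\leadsto&
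   (C;\ S_2\cdots S_k;\ [x/S_1]\,e),\\[2pt]
(\mathtt{var}) & (y\,C_1\cdots C_j;\ S_1\cdots S_k;\ e) &\leadsto&
   (U;\ C_1\cdots C_j\,S_1\cdots S_k;\ e) &\text{if }[y/U]\in e.
\end{array}
\]
In the first, $k\ge1$, and $x$ is renamed to the first variable outside
$\dom(e)$ in some fixed enumeration.

No transition substitutes inside a component, so transitions preserve normality.
A normal configuration has a transition unless its code is an abstraction and its
stack is empty. A $\mathtt{dB}$-transition performs one head step on the
unfolding, and a $\mathtt{var}$-transition leaves the unfolding unchanged.
Consecutive $\mathtt{var}$-transitions look up jumps further and further to the
right, so they cannot go on forever. Hence the transitions from a normal
configuration $c$ reproduce the whole head sequence of $\unf c$.

A \deft{variant} of $c$ is a configuration obtained by replacing each component
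of $c$ by a convertible term. If $e$ and $e'$ are the two environments, then
$\theta_e(y)\eqb\theta_{e'}(y)$ for every $y\in\dom(e)$.

\begin{lem}\label{l:variant}
Let $c\leadsto d$ with $c$ normal, and let $c'$ be a variant of $c$. Then
$\unf{c'}\hds\unf{d'}$ for some variant $d'$ of $d$. This reduction is non-empty
if the transition is $\mathtt{dB}$. Each of its terms, except possibly the last,
is the unfolding of a variant of $c$ whose stack is non-empty or whose code is an
application.
\end{lem}

\begin{proof}
The code $C'$ of $c'$ reduces to the normal code $C$ of $c$. By
Proposition~\ref{p:std}, $C'\hds C''$, where $C''$ is an abstraction if $C$ is
one, and otherwise is neutral with the same head and arity as $C$. The body, or
the arguments, of $C''$ are convertible with those of $C$.

Using the successive terms of $C'\hds C''$ as codes gives variants of $c$ whose
unfoldings are related by head steps. All these codes before $C''$ are
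applications. The variant with code $C''$ has the same kind of transition as $c$,
and it leads to a variant $d'$ of $d$. A $\mathtt{var}$-transition adds no step.
A $\mathtt{dB}$-transition adds one, from a configuration with a non-empty stack.
\end{proof}

On a cycle, finitely many configurations therefore account for the entire head
sequence.

\begin{lem}[Finite description]\label{l:finite}
Let $U\equiv\lam x.U_0$ be closed and normal, and suppose that
$U_0\{x/\cI\}\red U\,\cI$. There are a finite set $\mathcal L$ of closed terms and
a number $L$ with the following property. Let $A'B'$ be a term in the head
sequence of $U\,\cI$, where $B'$ is convertible with no member of $\mathcal L$.
Then $A'\equiv A\theta$ and $B'\equiv B\theta$ for a closed substitution $\theta$
and terms $A,B$ such that:
\begin{enumerate}
\item $AB$ is convertible with a neutral term of arity less than $L$.
\item $A$ is not convertible with any neutral term.
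\end{enumerate}
\end{lem}

\begin{proof}
Let $c_0\leadsto c_1\leadsto\cdots$ be the transitions from the normal
configuration $c_0=(U;\cI;\varepsilon)$. By Proposition~\ref{p:std}(1,2),
\[
U\,\cI\ \hd\ U_0\{x/\cI\}\ \hds\ (\lam x.U_1)\,V_1,
\qquad \lam x.U_1\eqb U,\quad V_1\eqb\cI .
\]
The next head step contracts the root. It is performed by a
$\mathtt{dB}$-transition from some $c_r$ with $r\ge1$. So $c_r=(C;S;e)$ has exactly
one stack entry, with $C\theta_e\eqb U$ and $S\theta_e\eqb\cI$. Consequently, every
variant $(C';S';e')$ of $c_r$ has the same unfolding as the variant
$(C'\theta_{e'};\,S'\theta_{e'};\,\varepsilon)$ of $c_0$.

We can thus apply Lemma~\ref{l:variant} along $c_0,\dots,c_r$ again and again.
Each round makes at least one head step, since the transition from $c_0$ is
$\mathtt{dB}$. So every term in the head sequence of $U\,\cI$ is the unfolding of a
variant of some $c_i$ with $i<r$, and this variant has a non-empty stack or an
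application as its code.

Let $\mathcal L$ consist of the terms $S\theta_e$, where $S$ is a stack entry and
$e$ the environment of one of $c_0,\dots,c_r$. Let $L$ exceed the arity of every
neutral code in these configurations.

Take $A'B'$ as in the statement, and the corresponding variant of $c_i$, with
environment $e'$. Its stack is empty, since otherwise $B'$ would be convertible
with a member of $\mathcal L$. So its code is an application $AB$, and we put
$\theta=\theta_{e'}$. The configuration $c_i$ has an empty stack and a transition,
so its code is a neutral term $y\,C_1\cdots C_j$. This term is convertible with
$AB$, which proves (1).

If $A$ were convertible with a neutral term, we would have $j\ge1$ and
$B\eqb C_j$. But $C_j$ is a stack entry of $c_{i+1}$, which has the same
environment as $c_i$. Then $B'$ would be convertible with a member of
$\mathcal L$. This proves (2).
\end{proof}

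\subsection{Blocks and tests}\label{s:blocks}

We now study the terms that become a given normal form once their free variables
are instantiated. Fix a finite set $Y$ of variables. These are never bound, and
all other variables named below are chosen outside $Y$, except for $y\in Y$. A
\deft{block} is a neutral term with head in $Y$.

We write $C\preceq N$ if $C$ is obtained from $N$ by replacing some disjoint
subterms by blocks. A position in a term is \deft{full} if it is not the function
part of an application.

\begin{lem}\label{l:blocks}
\hfill
\begin{enumerate}
\item If $C\preceq N$ and $N\red N'$, then $C\red C'$ for some $C'\preceq N'$.
\item If $C\preceq N$ and $N$ is a block, then $C$ is a block. If $C\preceq h$ for
a variable $h$, then $C$ is $h$ or a block.
\item Let $\theta$ be a closed substitution with domain $Y$, and let $N$ be a
normal form with no variable in $Y$. If $C\theta\eqb N$, then $C$ reduces to a term
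obtained from $N$ by replacing the subterms at some full positions by blocks.
\end{enumerate}
\end{lem}

\begin{proof}
(1) Blocks are stable under substitution for $z\notin Y$. So $C\preceq N$ and
$D\preceq Q$ imply $C\{z/D\}\preceq N\{z/Q\}$. Consider one step of $N$. If the
redex lies within a replaced subterm, then $C\preceq N'$ already. The same holds
if the abstraction of the redex has been replaced, because a block applied to an
argument is a block. Otherwise we contract the corresponding redex of $C$.

(2) Replacing arguments of a block, or an initial part $y\,N_1\cdots N_i$ of it, by
blocks gives a block. The second claim is immediate.

(3) We use induction on $N$. The head sequence of $C\theta$ is finite by
Proposition~\ref{p:std}, and hence so is that of $C$. Let $C'$ be its last term. If
$C'$ is a block we are done. Otherwise $C'$ is an abstraction, or is neutral with
head outside $Y$. Then $N$ has the same form, and the induction hypothesis applies
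to the body or to the arguments.
\end{proof}

Let $V$ be a closed normal form and $p$ a full position of $V$. We write $V_p$ for
$V$ with the subterm at $p$ replaced by $y\in Y$.

\begin{lem}[Probes]\label{l:probe}
There is a list $\vec a$ of closed normal forms, depending only on $V$ and $p$,
such that $V\vec a\red\cI$ and $V_p\,\vec a$ reduces to a block.
\end{lem}

\begin{proof}
Let $n\ge1$ bound the arities of the neutral subterms of $V$, and put
$\pi\equiv\lam z_1\dots z_nw.\,w\,z_1\cdots z_n$. For a subterm $N$ of $V$ or $V_p$,
let $N^\pi$ be $N$ with $\pi$ substituted for each free variable other than $y$.
With $n-k$ copies of $\cI$ in the second reduction, we have
\[
(\lam z.N)^\pi\,\pi\ \red\ N^\pi,
\qquad
(z\,N_1\cdots N_k)^\pi\;\cI\cdots\cI\;(\lam z_1\dots z_n.z_i)\ \red\ N_i^\pi .
\]
Following the path from the root to $p$, we obtain a list $\vec b$ such that
$V\vec b\red X^\pi$ and $V_p\vec b\red y$, where $X$ is the subterm of $V$ at $p$.

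Write $X\equiv\lam x_1\dots x_j.\,z\,X_1\cdots X_k$. Extend $\vec b$ by $j$ copies of
$\pi$, then $n-k$ copies of $\cI$, then $\lam z_1\dots z_n.\cI$. These arguments send
$X^\pi$ to $\cI$, and they send $y$ to a block.
\end{proof}

Running all the probes in turn gives the term we need. Its definition does not
depend on $Y$.

\begin{lem}[Test]\label{l:test}
Every closed normal form $V$ has a closed expansion $P$ with the following
property. If $A\theta\red P$ for a closed substitution $\theta$ with $A\theta$
closed, then $A$ is convertible with $V$ or with a neutral term.
\end{lem}

\begin{proof}
Let $p_1,\dots,p_r$ be the full positions of $V$, and $\vec a_1,\dots,\vec a_r$
their probes. Put
\[
G\ :\equiv\ v\,\vec a_1\,\bigl(v\,\vec a_2\,(\cdots(v\,\vec a_r\,h)\cdots)\bigr),
\qquad
F\ :\equiv\ \lam v.\,G\{h/v\},
\qquad
P\ :\equiv\ F\,V .
\]
Then $F$ is a closed normal form and $G\{v/V\}\red h$. Hence $P\red V$.

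Let $A\theta\red P$, put $Y=\dom(\theta)$, and assume that $A$ is not convertible
with a neutral term. By Proposition~\ref{p:std}(1), $A\theta\hds F'V'$ with
$F'\red F$ and $V'\red V$. The head sequence of $A$ contains no neutral term, so
this reduction is the $\theta$-instance of a reduction $A\hds F_1V_1$. By
Lemma~\ref{l:blocks}(3), $A\red F_0V_0$, where $F_0$ and $V_0$ are obtained from $F$
and $V$ by putting blocks at some full positions.

The term $F_0$ is not a block, since $F_0V_0$ is not neutral. So
$F_0\equiv\lam v.\,G_0\{h/v\}$ for some $G_0\preceq G$, and
\begin{equation}\label{e:A}
A\ \red\ G_0\{v/V_0\}\{h/V_0\}.
\end{equation}
In particular, $G_0\{v/V_0\}$ does not reduce to a block.

Suppose that $V_0$ has a block at position $p=p_i$. Then $V_0\preceq V_p\preceq V$.
For each $j$ we have $V_p\,\vec a_j\,h\preceq V\vec a_j\,h\red h$. By
Lemma~\ref{l:blocks}(1,2), $V_p\,\vec a_j\,h$ reduces to $h$ or to a block. For $j=i$
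it reduces to a block, by Lemma~\ref{l:probe}. Running the probes from left to
right, we see that $G\{v/V_p\}$ reduces to a block. Since
$G_0\{v/V_0\}\preceq G\{v/V_p\}$, so does $G_0\{v/V_0\}$. This is a contradiction.

Thus $V_0\equiv V$. Now $G_0\{v/V\}\preceq G\{v/V\}\red h$, so $G_0\{v/V\}$ reduces to
$h$ or to a block. The latter is excluded, and \eqref{e:A} gives $A\red V$.
\end{proof}

\subsection{The unreachable expansion}\label{s:unreachable}

We first recall how to freeze the redexes of a closed term $M$. Let $x$ be a fresh
variable and let $J\equiv x\,x\cdots x$, with at least one occurrence of $x$. Define
\[
z^J:\equiv z,\qquad (\lam z.N)^J:\equiv\lam z.N^J,\qquad
(N_1N_2)^J:\equiv J\,N_1^J\,N_2^J .
\]
Then $M^J$ is normal. If $T$ is closed and $J\{x/T\}\red\cI$, then
$M^J\{x/T\}\red M$.

\begin{thm}[Unreachable expansions]\label{t:expansion}
For every closed $\lam$-term $M$ there is a closed $\lam$-term $N$ such that
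$N\red M$ and $M\not\red N$.
\end{thm}

\begin{proof}
Suppose that $M$ reduces to all its closed expansions. Let $U\equiv\lam x.M^x$. Then
\[
U\,\cI\ \hd\ M^x\{x/\cI\}\ \red\ M\ \red\ U\,\cI ,
\]
so Lemma~\ref{l:finite} provides $\mathcal L$ and $L$.

The normal forms $\lam z_1\dots z_m.z_m$, for $m\ge1$, are pairwise inconvertible.
Fix one of them, $T\equiv\lam z_1\dots z_m.z_m$, that is convertible with no member
of $\mathcal L$. Let $J$ be $x$ applied to $m-1$ copies of $x$, so that
$J\{x/T\}\red\cI$. Put
\[
V\ :\equiv\ \lam x.\;J\;(\lam w_1\dots w_L.\,M^J)\,\underbrace{x\cdots x}_{L},
\]
where the $w_i$ are fresh. Then $V$ is a closed normal form and $VT\red M$. In the
body of $V$, the head variable $x$ has $m+L$ arguments.

Let $P$ be given by Lemma~\ref{l:test} for $V$. Since $PT\red VT\red M$, our
assumption gives $U\,\cI\red M\red PT$. By Proposition~\ref{p:std}(1), the head
sequence of $U\,\cI$ contains a term $A'B'$ with $A'\red P$ and $B'\red T$. By the
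choice of $T$, Lemma~\ref{l:finite} applies to this term and yields $A$, $B$ and
$\theta$.

By Lemma~\ref{l:finite}(2) and Lemma~\ref{l:test}, $A\eqb V$. So, by
Lemma~\ref{l:finite}(1), $VB$ is convertible with a neutral term of arity less
than $L$. On the other hand $B\theta\red T$. Lemma~\ref{l:blocks}(3), with
$Y=\dom(\theta)$, leaves two cases.
\begin{itemize}
\item $B\red T$. Then $VB\red M$. But a closed term is not convertible with a
neutral term.
\item $B\red\lam z_1\dots z_j.\,D$, where $0\le j\le m$ and $D$ is a block. Then $VB$
reduces to this term applied to $m+L$ arguments. It therefore reduces to a neutral
term of arity at least $m+L-j\ge L$.
\end{itemize}
Both cases are contradictory.
\end{proof}

\section{Combinatory logic has no uniform universal generator}\label{s:cl}

In this section terms are built by application from variables and the constants
$\cK$ and $\cS$. They are closed unless we say otherwise. The relations $\to$,
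$\red$ and $\eqw$ refer to weak reduction, generated by $\cK ab\to a$ and
$\cS abc\to ac(bc)$, which is confluent~\cite{HS08}. A \deft{context} is a closed
term with one or more holes, and $C[P]$ has $P$ in every hole.

The construction of Section~\ref{s:generator} writes into a void jump through a
bound variable. Combinatory logic has no binders, and a redex is only ever
copied, moved, contracted or erased as a whole. The proof below turns this
difference into an invariant. One obstacle is that the terms $C[P]$ may all be
convertible although no reduction of $C[x]$ erases $x$, as happens with Plotkin's
terms~\cite{Plo74}. We get around it with the second fixed point theorem, in the
following form (see \cite{Vis80} and \cite[\S6.5]{Bar84}).

\begin{prop}\label{p:fix}
If $f$ is a total computable function from closed terms to closed terms, then
$P\eqw f(P)$ for some closed $P$.
\end{prop}

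The usual proof applies to weak equality. Number the closed terms $Q_0,Q_1,\dots$,
and let $\mathsf U$ be a term with $\mathsf U\,\overline n\eqw Q_n$. By
representability of the computable functions there is a term $Q_g$ with
$Q_g\,\overline n\eqw f(Q_n\,\overline n)$ for all $n$. Take
$P\equiv Q_g\,\overline g$.

\begin{lem}\label{l:cover}
Suppose that finitely many recursively enumerable sets, each closed under $\eqw$,
together contain all closed terms. Then one of them contains all closed terms.
\end{lem}

\begin{proof}
Call the sets $\mathcal U_i$, and suppose that for each $i$ there is
$W_i\notin\mathcal U_i$. Given $P$, enumerate the sets until $P$ appears in some
$\mathcal U_i$, and put $f(P)\equiv W_i$. A fixed point $P$ of $f$ satisfies
$W_i\eqw P\in\mathcal U_i$ for some $i$, a contradiction.
\end{proof}

\subsection{Runs}

A possibly open term is a \deft{head normal form} if its head is a variable, or
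$\cK$ with fewer than two arguments, or $\cS$ with fewer than three. Any other term
has the form $R\,N_1\cdots N_k$ for a unique redex $R$, and $\hd$ contracts $R$. We
record only the steps that take place at the root. Define a partial function
$\rho$ on applications by
\[
\rho(AB)\equiv a\quad\text{if }A\hds\cK a,
\qquad\qquad
\rho(AB)\equiv aB(bB)\quad\text{if }A\hds\cS ab .
\]
Thus $N\red\rho(N)$, and $\rho(R)$ is the contractum of $R$ when $R$ is a redex. The
\deft{run} of $N$ is the finite or infinite sequence $N,\rho(N),\rho^2(N),\dots$

For a redex $R$, write $N\pr_RN'$ if $N'$ results from $N$ by contracting some
occurrences of the term $R$, possibly none. Occurrences of one term are disjoint.
So either $N\equiv R$ and $N'\equiv\rho(N)$, or none of the contracted occurrences
is at the root. In the second case we call the step \deft{internal}.

\begin{lem}\label{l:lockstep}
If $N\pr_RN'$ is internal, then $\rho(N)$ and $\rho(N')$ are both undefined, or both
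are defined and $\rho(N)\pr_R\rho(N')$.
\end{lem}

\begin{proof}
The case of a constant is trivial. Let $N\equiv AB$ and $N'\equiv A'B'$, with
$A\pr_RA'$ and $B\pr_RB'$. For any pair $D\pr_RD'$ one of the following holds.
\begin{itemize}
\item $D$ is a head normal form. Then so is $D'$, with the same head and with
arguments related by $\pr_R$.
\item The head redex of $D$ is among the contracted occurrences. Then
$D\hd D_1\pr_RD'$, with one contracted occurrence fewer.
\item Otherwise the contracted occurrences lie in the arguments of the head
constant. Then $D\hd D_1$ and $D'\hd D_1'$, with $D_1\pr_RD_1'$.
\end{itemize}
Iterate from $A\pr_RA'$. The second case cannot occur infinitely many times in a
row. So the head reductions of $A$ and $A'$ are both infinite, or they end in head
normal forms related as in the first case. The claim follows from the definition
of $\rho$.
\end{proof}

\begin{lem}\label{l:runs}
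\hfill
\begin{enumerate}
\item Let $N\to N'$ by contracting $R$. Then one of the following holds.
\begin{itemize}
\item The two runs have the same length, and $\rho^n(N)\pr_R\rho^n(N')$ is internal
for every $n$ in their range.
\item There is $n_0$ such that $\rho^n(N)\pr_R\rho^n(N')$ is internal for $n<n_0$,
and $\rho^{n_0+1}(N)\equiv\rho^{n_0}(N')$.
\end{itemize}
In particular, one run is infinite if and only if the other is.
\item If $N\red A'B'$, then the run of $N$ contains a term $AB$ with $A\red A'$ and
$B\red B'$.
\end{enumerate}
\end{lem}

\begin{proof}
For (1), apply Lemma~\ref{l:lockstep} as long as the step is internal. If it is not
internal at stage $n_0$, then $\rho^{n_0}(N)\equiv R$ and
$\rho^{n_0}(N')\equiv\rho(R)$.

For (2), use induction on the length of the reduction. Let $N\to N'\red A'B'$, and
let $\rho^n(N')\equiv A_1B_1$ be given by the induction hypothesis. By (1), either
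$\rho^n(N)\equiv AB$ with $A\red A_1$ and $B\red B_1$, or
$\rho^{n+1}(N)\equiv A_1B_1$.
\end{proof}

\subsection{Bounded sets and delays}\label{s:delay}

Let $E$ be a finite set of closed redexes. An \deft{$E$-step} replaces an
occurrence of a member of $E$ by its contractum, or conversely. Let $\approx_E$ be
the congruence generated by $E$-steps. It is recursively enumerable and contained
in $\eqw$. We write $N\simeq_EN'$ if $N$ and $N'$ are connected by $E$-steps none of
which is at the root. For applications, $AB\simeq_EA'B'$ means that
$A\approx_EA'$ and $B\approx_EB'$.

A set of terms is \deft{bounded} if, for some finite $E$, it meets only finitely
many $\approx_E$-classes. A finite union of bounded sets is bounded. Every bounded
set is contained in a recursively enumerable bounded set, namely a finite union of
classes.

\begin{lem}\label{l:subterms}
If a set meets finitely many $\approx_E$-classes, then so does the set of all
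subterms of its members. In particular, each $\approx_E$-class is a finite union of
$\simeq_E$-classes.
\end{lem}

\begin{proof}
Choose a representative of each of the classes. Let $\mathcal T$ be the finite set
of subterms of these representatives, of the members of $E$, and of their
contracta. Consider the property that every subterm of a given term is
$\approx_E$-equivalent to a member of $\mathcal T$. It holds for the
representatives. It is preserved by an $E$-step, because the subterms of the
inserted term are in $\mathcal T$, and all other subterms keep their class.
\end{proof}

Call an $\approx_E$-class \deft{free} if it contains no member of $E$. No $E$-step
inside a free class is at the root, so $\approx_E$ and $\simeq_E$ agree there.
Lemma~\ref{l:lockstep} then gives:
\begin{equation}\label{e:cong}
\parbox{0.84\textwidth}{if $X\simeq_EX'$, and in particular if $X$ and $X'$ lie in
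the same free class, then $\rho(X)$ and $\rho(X')$ are both undefined or
$\rho(X)\approx_E\rho(X')$.}
\end{equation}

Let $N$ have an infinite run that meets only free classes. The \deft{ray} of $N$,
with respect to $E$, is the set
\[
\mathcal R=\bigcup_{s\ge0}\mathcal R_s,
\qquad\text{where}\quad
\mathcal R_s=\{X\mid X\approx_E\rho^s(N)\}.
\]

\begin{lem}\label{l:rays}
The terms in the runs of the members of a bounded set are contained in the union of
a bounded set and finitely many rays.
\end{lem}

\begin{proof}
Let $\mathcal N$ meet finitely many $\approx_E$-classes. Call a class
\emph{special} if it meets $\mathcal N$ or $E$. There are finitely many special
classes, and all other classes are free. By Lemma~\ref{l:subterms}, the special
classes are the union of the $\simeq_E$-classes of finitely many terms
$N_1,\dots,N_k$.

Let $X\equiv\rho^n(N)$ with $N\in\mathcal N$. Let $m\le n$ be the last index for which
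$\rho^m(N)$ is in a special class, and choose $i$ with $\rho^m(N)\simeq_EN_i$. By
\eqref{e:cong}, $\rho^{m+j}(N)\approx_E\rho^j(N_i)$ for $0\le j\le n-m$. So
$X\approx_E\rho^j(N_i)$ for some $j$ such that none of
$\rho(N_i),\dots,\rho^j(N_i)$ is in a special class.

If the run of $N_i$ ends, or returns to a special class, then only finitely many
$j$ are possible, and these terms $X$ lie in finitely many classes. Otherwise they
lie in the class of $N_i$ or in the ray of $\rho(N_i)$.
\end{proof}

For terms with infinite runs and $t\in\mathbb Z$, we say that $N'$ has \deft{delay}
$t$ from $N$, written $N\sim_tN'$, if for some finite set $E$ of redexes
\[
\rho^{n+t}(N)\ \approx_E\ \rho^n(N')\qquad\text{for all sufficiently large }n .
\]

\begin{lem}\label{l:delay}
\hfill
\begin{enumerate}
\item If $N\sim_tN'$ and $N'\sim_uN''$, then $N'\sim_{-t}N$ and $N\sim_{t+u}N''$.
\item If $N$ has an infinite run and reduces to $N'$ in $\ell$ steps, then
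$N\sim_tN'$ for some $t$ with $0\le t\le\ell$.
\item Let $\mathcal R$ be the ray of $N$. If $X\in\mathcal R_s$, then $N\sim_sX$.
\item If the ray of $N$ is not bounded, then every term has at most one delay from
$N$.
\end{enumerate}
\end{lem}

\begin{proof}
For (1), take the union of the two sets of redexes. By Lemma~\ref{l:runs}(1), a
single step has delay $0$ or $1$, which gives (2). Point (3) follows by iterating
\eqref{e:cong}.

For (4), two different delays would give $N\sim_tN$ with $t>0$. The run of $N$ would
then be eventually periodic modulo some $\approx_{E'}$ with $E'$ finite. The ray,
defined with respect to $E$, would meet only finitely many
$\approx_{E\cup E'}$-classes.
\end{proof}

\subsection{The impossibility theorem}

We strengthen the statement so that it can be proved by induction on the context. A
set $\mathcal N$ \deft{generates} $C$ if, for every closed $P$, there are
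$N\in\mathcal N$ and a closed $P'\eqw P$ such that $N\red C[P']$.

\begin{thm}[No uniform generation in combinatory logic]\label{t:cl}
No bounded set generates a context. In particular, for every closed term $M$ and
every context $C$ there is a closed $P$ such that $M\not\red C[P]$.
\end{thm}

\begin{proof}
We use induction on $C$. A bounded set meets finitely many conversion classes, and
there are infinitely many such classes. This settles the case where $C$ is a hole.

Let $C\equiv C_1C_2$. At least one of the two parts contains a hole; fix such a part
$C_*$. Suppose that a bounded set $\mathcal N$ generates $C$. Call $X\equiv AB$ a
\emph{witness} for $P$ if $A\red C_1[P']$ and $B\red C_2[P']$ for some closed
$P'\eqw P$. We note a consequence of the induction hypothesis:
\begin{equation}\label{e:nobound}
\text{no bounded set contains a witness for every closed term.}
\end{equation}
Indeed, the subterms of the members of such a set would form a bounded set, by
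Lemma~\ref{l:subterms}, and that set would generate $C_*$.

\smallskip
\emph{One ray contains witnesses for all terms.}
By Lemma~\ref{l:runs}(2), every $P$ has a witness in the run of a member of
$\mathcal N$. By Lemma~\ref{l:rays}, these runs are covered by finitely many sets,
each of which is a recursively enumerable bounded set or a ray. Rays are
recursively enumerable too. For each of the covering sets, the terms that have a
witness in it form a recursively enumerable set closed under $\eqw$.

By Lemma~\ref{l:cover}, one covering set contains a witness for every closed term.
By \eqref{e:nobound} it is not bounded. So it is an unbounded ray $\mathcal R$, say
the ray of $N$. It follows that every $C[P]$ is convertible with $N$. By
Lemma~\ref{l:runs}(1), every $C[P]$ has an infinite run.

\smallskip
\emph{Conversion in the holes causes no delay.}
Let $x$ be a variable, and suppose that $C[x]\red x\,D_1\cdots D_k$. Taking
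$P\equiv\cK(\cK(\cdots(\cK\,Q)\cdots))$, with $k$ occurrences of $\cK$, we get
$C[P]\red Q$. This holds for every closed $Q$, so $\cS\eqw N\eqw\cK$, which is false.

Hence no reduct of $C[x]$ has head $x$, and the run of $C[P]$ is the run of $C[x]$
with $P$ substituted for $x$. If $P\eqw P'$, let $E$ consist of the redexes
contracted in reducing $P$ and $P'$ to a common reduct. Then
$\rho^n(C[P])\approx_E\rho^n(C[P'])$ for all $n$. Thus $C[P]\sim_0C[P']$.

\smallskip
\emph{The delay of a term.}
Let $X\in\mathcal R_s$ be a witness for $P$, and let $X$ reduce to the corresponding
$C[P']$ in $\ell$ steps. By Lemma~\ref{l:delay}(1--3) and the previous paragraph,
$C[P]$ has a delay $\tau(P)$ from $N$, and
\begin{equation}\label{e:tau}
s\ \le\ \tau(P)\ \le\ s+\ell .
\end{equation}
By Lemma~\ref{l:delay}(4) the delay is unique. So \eqref{e:tau} holds for every
witness of $P$ in the ray, and $P\eqw P'$ implies $\tau(P)=\tau(P')$.

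\smallskip
\emph{Diagonalisation.}
For each $b$, the set $\mathcal R_0\cup\dots\cup\mathcal R_b$ is bounded. By
\eqref{e:nobound}, some closed term has no witness in it, and so has a witness in
some $\mathcal R_{s'}$ with $s'>b$.

Define $f(P)$ as follows. Search for a witness for $P$ in $\mathcal R$, together with
numbers $s$ and $\ell$ as above. Then search for a closed term $Q$ that has a witness
in some $\mathcal R_{s'}$ with $s'>s+\ell$, and put $f(P)\equiv Q$. Both searches
terminate, so $f$ is total and computable. By \eqref{e:tau},
$\tau(f(P))>\tau(P)$ for every $P$. Hence $f(P)$ is never convertible with $P$,
which contradicts Proposition~\ref{p:fix}.
\end{proof}

\section{Consequences of the main results}\label{s:cons}

\begin{cor}\label{c:hyper}
No closed $\lam$-term is hyper-recurrent.
\end{cor}

\begin{proof}
Given $M$, take $N$ as in Theorem~\ref{t:expansion}. Then $N\eqb M$ and
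$M\not\red N$, so $N$ is not recurrent.
\end{proof}

A hyper-recurrent term would have a conversion class in which any two closed terms
reduce to each other. In fact every class is infinitely far from having this
property.

\begin{cor}
Every closed $\lam$-term $M_0$ is the end of an infinite chain of closed terms
$\cdots\red M_2\red M_1\red M_0$ such that $M_i\not\red M_j$ whenever $i<j$.
\end{cor}

\begin{proof}
Obtain $M_{i+1}$ from $M_i$ by Theorem~\ref{t:expansion}. If $M_i\red M_j$ with
$i<j$, then $M_i\red M_{i+1}$, a contradiction.
\end{proof}

In combinatory logic the unreachable expansion can always be taken of the simplest
kind.

\begin{cor}
For every closed term $M$ of combinatory logic there is a closed $P$ such that
$M\not\red\cK\,M\,P$. The same statement is false in the $\lam$-calculus.
\end{cor}

\begin{proof}
Apply Theorem~\ref{t:cl} to the context $\cK\,M\,[\,\cdot\,]$. The second claim is
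Theorem~\ref{t:generator}.
\end{proof}

The first half recovers Statman's theorem that no combinator is hyper-recurrent.
The second half shows that Corollary~\ref{c:hyper} cannot be obtained in the same
way.

\section{Conclusions}

Uniform universal generators exist in the $\lam$-calculus and do not exist in
combinatory logic. Hyper-recurrent terms exist in neither. The two calculi differ
on the first question because a void jump under a binder is a memory that can be
written to. This memory cannot help on the second question: along a cycle it only
produces variants of finitely many configurations, and a term that tests its own
code is not among them.

Two questions remain. Our proof of Theorem~\ref{t:expansion} counts arguments of
neutral terms and uses the shape of $\beta$-normal forms, so we make no claim for
$\beta\eta$-reduction. It would also be interesting to characterise the contexts $C$
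of the $\lam$-calculus for which some term reduces to $C[P]$ for every closed $P$.

\end{document}
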